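\documentclass[12pt]{amsart}
\usepackage{amssymb,hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{Theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{problem}[theorem]{Problem}

\DeclareMathOperator{\BSub}{BSub}
\DeclareMathOperator{\Dir}{Dir}
\DeclareMathOperator{\Aut}{Aut}

\title{Partitions of unity in effect algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Harding, Heunen, Lindenhovius and Navara reconstructed an orthoalgebra from its poset of Boolean subalgebras. We extend their theorem to effect algebras, using the poset of finite partitions of unity, and determine exactly when two arbitrary effect algebras have isomorphic posets. The elements of height at most 3 suffice, and the only ambiguity comes from maximal partitions of the forms $(a,b)$ and $(a,a,b)$. When these are absent we describe all isomorphisms of the posets. For orthoalgebras we also show that height 2 suffices if the blocks of one algebra have at least 32 elements and those of the other at least 16. Both bounds are sharp.
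\end{abstract}

\maketitle

\section{Introduction}

A measurement can be made coarser by ceasing to distinguish some of its outcomes. This makes the measurements of a quantum system into a poset, and one may ask how much of the system is retained by the poset alone. Sharp measurements are modeled by orthoalgebras. Harding, Heunen, Lindenhovius and Navara~\cite[Theorem~1]{HHLN} proved that an orthoalgebra $E$ whose blocks have more than 4 elements can be rebuilt from its poset $\BSub(E)$ of Boolean subalgebras, by means of what they call \emph{directions}.

Unsharp measurements are modeled by \emph{effect algebras}~\cite{FB}, in which a nonzero element may be orthogonal to itself. Examples include MV-algebras and the unit intervals of C*-algebras. Here a measurement is a \emph{partition of unity}: a finite multiset of nonzero elements with sum $1$. Write $\Pi(E)$ for the poset of these, with finer partitions placed higher. For an orthoalgebra it is the poset of finite Boolean subalgebras. As in~\cite{HHLN}, we write $X^*$ and $X^\dagger$ for the elements of a poset $X$ of height at most 3 and at most 2.

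Call $E$ \emph{proper} if no maximal partition has exactly two parts or has the form $(a,a,b)$ with $a\neq b$. For orthoalgebras other than $\{0,1\}$ this is the hypothesis of~\cite{HHLN}, so our first result contains the reconstruction given there. The \emph{switches} in its statement are certain disjoint transpositions of $\Pi(E)$; see Definition~\ref{def:switch}.

\begin{Theorem}\label{thm:one}
Let $E$ be a proper effect algebra and $F$ any effect algebra.
\begin{enumerate}
\item The directions of the poset $\Pi(E)^*$ form an effect algebra isomorphic to $E$. In particular, $\Pi(E)^*\simeq\Pi(F)^*$ implies $E\simeq F$.
\item Each isomorphism $\Pi(E)\to\Pi(F)$ equals $\Pi(f)\circ\tau$ for a unique isomorphism $f\colon E\to F$ and a unique product $\tau$ of switches.
\item There are no switches unless $E$ has a maximal partition of the form $(a,a,a,b)$, $(a,a,a,a)$ or $(a,a,a,a,a)$.
\end{enumerate}
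\end{Theorem}

Earlier results of this kind concern Boolean algebras~\cite{Sachs} and orthomodular lattices~\cite{HN}. The use of $\Pi(E)$ for effect algebras is due to Lobski~\cite{Lobski}, who proved that it distinguishes finite MV-algebras above a certain size from one another. Staton and Uijlen~\cite{SU} recover every effect algebra from a presheaf on finite Boolean algebras; see also~\cite{Jenca}. That presheaf records which outcomes are merged in each coarsening, which the poset does not.

The difficulty beyond~\cite{HHLN} is that principal ideals of $\Pi(E)$ need not be partition lattices. A partition with four parts can have thirteen different patterns of coincidences, and several of them have ideals with symmetries that do not come from the algebra.

Properness cannot be omitted, but we can say exactly what is lost without it. A \emph{twist} of $E$ changes some maximal partitions $(a,a,b)$ into $(a,b,b)$, subject to the sum remaining single-valued, and exchanges some 3-element and 4-element horizontal summands; see Definition~\ref{def:twist}.

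\begin{Theorem}\label{thm:two}
For arbitrary effect algebras $E$ and $F$, the following are equivalent:
\begin{enumerate}
\item $\Pi(E)\simeq\Pi(F)$;
\item $\Pi(E)^*\simeq\Pi(F)^*$;
\item $F$ is isomorphic to a twist of $E$.
\end{enumerate}
\end{Theorem}

Height 3 cannot be replaced by height 2, even for totally ordered effect algebras without atoms. It is shown in~\cite[Remark~5.20, Theorem~6.8]{HHLN} that height 2 fails for orthoalgebras but suffices among orthomodular posets, and the latter case is developed in~\cite{HL}. Our last result shows that the failure for orthoalgebras is caused entirely by blocks of at most 16 elements.

\begin{Theorem}\label{thm:three}
Let $E$ and $F$ be orthoalgebras. Suppose each block of $E$ has at least $32$ elements and each block of $F$ has at least $16$. Then every isomorphism $\BSub(E)^\dagger\to\BSub(F)^\dagger$ is induced by a unique isomorphism $E\to F$. If $32$ is lowered to $16$, or $16$ is lowered to $8$, then $E$ and $F$ need not be isomorphic.
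\end{Theorem}

Section~\ref{sec:partitions} introduces partitions and directions. Section~\ref{sec:planes} classifies the partitions with four parts, and Section~\ref{sec:orient} uses this to prove Theorem~\ref{thm:one}. Sections~\ref{sec:twists} and~\ref{sec:ortho} prove Theorems~\ref{thm:two} and~\ref{thm:three}, and Section~\ref{sec:end} has closing remarks.

\section{Partitions of unity and their directions}\label{sec:partitions}

\begin{definition}
An \emph{effect algebra} is a set $E$ with constants $0\ne1$ and a commutative and associative partial operation $+$, such that each $a$ has a unique $a'$ with $a+a'=1$, and $a+1$ is defined only for $a=0$. It is an \emph{orthoalgebra} if $a+a$ is defined only for $a=0$.
\end{definition}

The sum is cancellative with neutral element $0$, and $a\le a+b$ defines a partial order~\cite{FB}. A \emph{splitting} of $a$ is an expression $a=u+v$ with $u,v\neq0$. The atoms are the nonzero elements with no splitting.

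We write partitions as tuples, in which order is immaterial. The lower covers of $x\in\Pi(E)$ arise by merging two parts, and the upper covers by splitting one. So a partition with $n$ parts has height $n-1$, and it is maximal if and only if its parts are atoms. An isomorphism $f$ of effect algebras induces an isomorphism $\Pi(f)$ by acting on parts.

Following~\cite{HHLN}, we call elements of height 1, 2 and 3 \emph{points}, \emph{lines} and \emph{planes}. Write $[a]$ for the point $(a,a')$. The line $(a,b,c)$ passes through $[a],[b],[c]$. Since $a+b\neq1$, we have $[a]=[b]$ only if $a=b$.

\begin{definition}
A line is \emph{ordinary}, an \emph{arrow}, or a \emph{loop} according as it has three points, two points, or one. The \emph{tail} of an arrow or loop $(a,a,b)$ is $[a]$. The other point of an arrow is its \emph{head}.

Lines $l,m$, not necessarily distinct, are \emph{opposite at} a point $p$ if $p=[a]$ for some part $a$ of $l$ such that $a'$ is a part of $m$. The point $[a]$ is \emph{outer} if $a$ or $a'$ is an atom, and \emph{inner} otherwise.
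\end{definition}

The lines through $[a]$ come from the splittings of $a$ and of $a'$. So a point is inner exactly when some lines are opposite at it. A point $[a]$ is the tail of at most one line, since $2a$ and $2a'$ are both defined only if $a=a'$.

It is convenient to restate the axioms in terms of lines.

\begin{lemma}\label{lem:present}
Let $E$ be a set with an involution $'$ and elements $0\neq1=0'$. Let $\mathcal L$ be a family of $3$-element multisets in $E\setminus\{0,1\}$ such that:
\begin{enumerate}
\item each $2$-element multiset lies in at most one member of $\mathcal L$, and those of the form $(a,a')$ lie in none;
\item if $(a,b,e'),(c,d,e)\in\mathcal L$, then $(a,d,g),(b,c,g')\in\mathcal L$ for some $g$.
\end{enumerate}
Then there is a unique effect algebra structure on $E$ with the given $0,1,{}'$ whose set of lines is $\mathcal L$. Every effect algebra arises in this way.
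\end{lemma}

\begin{proof}
The sums must be $a+0=0+a=a$, $a+a'=1$, and $a+b=c'$ for $(a,b,c)\in\mathcal L$. By (1) this is well defined, and only associativity needs checking. Suppose $e=a+b$ and $e+c$ are defined, with $a,b,c\neq0$. Then $(a,b,e')\in\mathcal L$. If $c=e'$, then $b+c=a'$. Otherwise $(c,d,e)\in\mathcal L$ with $e+c=d'$, and (2) gives $b+c=g$ and $a+g=d'$. Conversely, the lines of an effect algebra satisfy (1), and satisfy (2) with $g=b+c$.
\end{proof}

The next definition adapts the directions of~\cite{HHLN}, which mark each line through a point by ${\downarrow}$ or ${\uparrow}$. We allow a line to carry both marks. For now we take tails and opposition as given. Recovering them from the order is the subject of the next two sections.

\begin{definition}\label{def:dir}
A \emph{direction} for a non-maximal point $p$ is a triple $d=(p,L,M)$ such that $L\cup M$ is the set of lines through $p$, and opposition at $p$ is the relation $(L\times M)\cup(M\times L)$. Put $d'=(p,M,L)$. Three directions $(p_i,L_i,M_i)$ \emph{sum to one} if some line in $L_1\cap L_2\cap L_3$ has points $p_1,p_2,p_3$. Here the tail of an arrow is listed twice, and that of a loop three times.
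\end{definition}

For $a\ne0,1$, let $L_a$ be the set of lines having $a$ as a part, and put $d_a=([a],L_a,L_{a'})$.

\begin{lemma}\label{lem:dir}
The map $a\mapsto d_a$ is a bijection from the elements $a\neq0,1$ with $[a]$ non-maximal to the directions. It preserves $'$, and $(a,b,c)$ is a line if and only if $d_a,d_b,d_c$ sum to one.
\end{lemma}

\begin{proof}
Clearly $d_a$ is a direction. Let $([a],L,M)$ be any direction. If $a=a'$, each line through $[a]$ is opposite to itself, so $L=M=L_a$. If $a\neq a'$, no line is opposite to itself at $[a]$, so $L\cap M=\emptyset$. The nonempty sets among $L,M$ are then the classes of the relation ``not opposite at $[a]$''. So $\{L,M\}=\{L_a,L_{a'}\}$, and $L_a\ne L_{a'}$ as $[a]$ is not maximal. The last claim holds because a line has, up to repetition, exactly one part belonging to each of its points.
\end{proof}

\begin{proposition}\label{prop:lift}
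Let $\varphi\colon\Pi(E)^\dagger\to\Pi(F)^\dagger$ be an isomorphism under which tails and opposition correspond. Suppose each maximal point has as many distinct parts as its image. Then $\varphi$ is induced by an isomorphism $f\colon E\to F$, which is unique if there are no maximal points.
\end{proposition}

\begin{proof}
For $[a]$ non-maximal, $f(a)$ must be defined by $d_{f(a)}=\varphi(d_a)$. Match the parts of each maximal point with those of its image in any way, and let $f$ preserve $0,1$. By Lemma~\ref{lem:dir}, $f$ is a bijection that preserves $'$ and matches the lines of $E$ with those of $F$ as $\varphi$ does. By Lemma~\ref{lem:present} it is an isomorphism.
\end{proof}

The following lemma controls the rest of the poset. Lehtonen~\cite{Lehtonen} proves related results over commutative groupoids, with the merges counted with multiplicity.

\begin{lemma}\label{lem:covers}
A partition with $n\ge4$ parts is determined by its set of lower covers. Hence an isomorphism $\Pi(E)\to\Pi(F)$ is determined by its values on points and lines.
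\end{lemma}

\begin{proof}
List the parts of every partition increasingly with respect to a fixed linear extension $\preceq$ of the order of $E$. A lower cover $z$ of $x$ arises by deleting one part and enlarging another, so $z_i\succeq x_i$ for $i\le n-2$. Equality holds throughout when the last two parts are merged. Thus the lower covers determine $x_1,\dots,x_{n-2}$.

Suppose $y\neq x$ has the same lower covers. Then $x_{n-1}+x_n=y_{n-1}+y_n$, and we may assume $x_{n-1}\prec y_{n-1}$. Both $y_{n-1}$ and $y_n$ come after $x_1,\dots,x_{n-1}$, and by cancellation neither equals $x_n$. Merging $y_1$ and $y_2$ gives a partition with at least two entries that do not occur in $x$. This is not a lower cover of $x$, a contradiction.
\end{proof}

\section{Planes}\label{sec:planes}

Throughout this section and the next, $X=\Pi(E)^*$ for an arbitrary effect algebra $E$. A plane $t=(a,b,c,d)$ has \emph{corners} $A=[a]$, $B=[b]$, $C=[c]$, $D=[d]$ and \emph{edge points} $P=[a+b]$, $Q=[a+c]$, $R=[a+d]$. Edge points are inner. Denote a line of $t$ by the word listing its points with multiplicity, so that $ABP=(a,b,c+d)$. The lines of $t$ come in three pairs
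\[
ABP\,|\,CDP,\qquad ACQ\,|\,BDQ,\qquad ADR\,|\,BCR,
\]
and each pair is opposite at its common last letter. We say that $t$ \emph{displays} these oppositions. Every opposition is displayed by a plane, since lines $(a,b,e')$ and $(c,d,e)$ give the plane $(a,b,c,d)$.

\begin{definition}
The \emph{orientation} of a plane consists of the oppositions it displays and the tails of its arrows.
\end{definition}

\begin{table}[ht]
\small
\[
\begin{array}{r|l|l|c|c}
\text{type}&\text{parts}&\text{displayed pairs}&\text{points}&\text{lines}\\ \hline
1&(a,b,c,d)&ABP|CDP,\ ACQ|BDQ,\ ADR|BCR&7&6\\
2&(a,b,a+b,d)&ABC|CDC,\ ACQ|BDQ,\ ADR|BCR&6&6\\
3&(a,b,a+b,2a+b)&ABC|CDC,\ ACD|BDD,\ ADR|BCR&5&6\\
4&(a,a,c,d)&AAP|CDP,\ ACQ|ADQ&5&4\\
5&(a,a,2a,d)&AAC|CDC,\ ACQ|ADQ&4&4\\
6&(a,a,c,a+c)&AAP|CDP,\ ACD|ADD&4&4\\
7&(c+d,c+d,c,d)&AAA|CDA,\ ACQ|ADQ&4&4\\
8&(a,a,2a,3a)&AAC|CDC,\ ACD|ADD&3&4\\
9&(a,a,c,c)&AAP|CCP,\ ACQ|ACQ&4&3\\
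10&(a,a,2a,2a)&AAC|CCC,\ ACQ|ACQ&3&3\\
11&(a,a,a,d)&AAP|ADP&3&2\\
12&(a,a,a,2a)&AAD|ADD&2&2\\
13&(a,a,a,a)&AAP|AAP&2&1
\end{array}
\]
\caption{The types of planes. In each row, the only relations $u=v$ or $u=v+w$ among the four parts are those shown.}
\label{tab}
\end{table}

\begin{lemma}
Each plane has exactly one of the types in Table~\ref{tab}. Within a row, different capital letters denote different points.
\end{lemma}

\begin{proof}
By cancellation, $A=B$ iff $a=b$; $A=P$ iff $a=c+d$; and $P=Q$ iff $b=c$ or $a=d$. Two merges give the same line iff the merged pairs are equal as multisets. So it suffices to list the possible systems of relations $u=v$ and $u=v+w$.

Suppose the parts are distinct. By cancellation, a part is the sum of at most one pair of the others. In a linear extension of the order, only the last two parts can be such sums. If both are, the third is the sum of the first two, and the fourth is the sum of the third and one of the first two. This gives types 1--3.

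For $(a,a,c,d)$ with $a,c,d$ distinct, the possible relations are $c=2a$, $d=2a$, $c=a+d$, $d=a+c$ and $a=c+d$. Up to interchanging $c$ and $d$, the only two that can hold together are $c=2a$ and $d=a+c$. This gives types 4--8. With at most two distinct parts, the only possible sum relation says that one is twice the other. This gives types 9--13.
\end{proof}

Call a plane \emph{thin} if it has type 11, 12 or 13, and \emph{rigid} if it is neither thin nor of type 8. Call an arrow \emph{long} if it lies below a plane of type 11. A long arrow $(e,e,r)$ has $e<r$, and its head is inner.

\begin{proposition}\label{prop:rigid}
The poset $X$ determines the type of every plane and the orientation of every rigid plane.
\end{proposition}

\begin{proof}
The numbers of points and lines separate all types except 5, 6 and 7, and of these only type 7 has a loop. In particular $X$ determines which arrows are long. In each of types 5 and 6, exactly one arrow has both its points on an ordinary line of the plane. In type 5 it is $(a,a,2a+d)$, which is long because it lies below $(a,a,a,a+d)$ and $d\neq a$. In type 6 it is $(a+c,a+c,a)$, which is not long. So all types are determined.

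The \emph{degree} of a point in a plane is the number of lines of that plane through it. The following rules identify the letters, up to renaming the parts in a way that preserves the row of the table.
\begin{itemize}
\item Type 1: the corners have degree 3 and the edge points degree 2.
\item Type 2: $C$ has degree 4, $D$ is the other point of the arrow, and $Q,R$ have degree 2.
\item Type 3: $D$ is on both arrows, $C$ is the other point of degree 4, $R$ has degree 2, and $B$ is on an arrow while $A$ is not.
\item Type 4: $A$ has degree 3, $P$ is the other point of the arrow, and $Q$ shares no line of the plane with $P$.
\item Type 5: $C$ is on both arrows, $A$ is the other point of degree 3, and $Q$ is on no arrow.
\item Type 6: $A$ is on both arrows, $D$ is the other point of degree 3, and $C$ is on no arrow.
\item Type 9: $P$ is on both arrows and $Q$ on neither.
\item Type 10: $C,A,Q$ have degrees $3,2,1$.
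\end{itemize}
In a rigid plane different lines have different sets of points, so the letters give the orientation.

In type 7, put $a=c+d$. The point $A$ is identified by the loop, and we must recognize $CDA=(c,d,2a)$ among the three ordinary lines. The other two have the part $a$ and not the part $a'=2a$, so they are not opposite to each other at $A$. Both are opposite to $CDA$ at $A$, as displayed by $(c,c,d,a+d)$ and $(d,d,c,a+c)$.

The first of these planes has exactly three distinct parts. It is not of type 7, since $c<a+d$. It is not of type 8, since $d=2c$ and $a+d=3c$ would give $a=c$. So it has type 4, 5 or 6, and by symmetry so does the second. Thus $CDA$ is the only ordinary line of the plane that planes of types 4--6 display as opposite at $A$ to both of the others.
\end{proof}

\section{Reconstructing an effect algebra}\label{sec:orient}

The orientations of the remaining planes can be changed by automorphisms of $X$ of two kinds.

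\begin{definition}\label{def:switch}
A \emph{switch} at a thin plane $t$ is an automorphism of $X$ that interchanges two elements lying below $t$ and below no other plane, and fixes everything else.
\end{definition}

By the table, a switch interchanges $A,P$ in type 11 or 13, or interchanges the two points or the two lines in type 12. It extends by the identity to an automorphism of $\Pi(E)$.

Call a plane $(a,a,2a,3a)$ \emph{isolated} if every line through one of its points lies below it. Then $a,\dots,6a$ split only into multiples of $a$, so the elements of $\Pi(E)$ at or above these points are a copy of the nontrivial partitions of the integer 7. In this notation the interchanges
\[
(1,6)\leftrightarrow(3,4),\qquad(1,1,5)\leftrightarrow(2,2,3),\qquad(1,1,1,4)\leftrightarrow(1,2,2,2)
\]
together give an automorphism of $X$, which we call a \emph{reflection}.

Distinct switches and reflections have disjoint supports. So any family of them, finite or not, has a product, which is an automorphism of order at most 2.

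\begin{lemma}\label{lem:thin}
An arrow lies below at most one thin plane. If $(a,a,a,d)$ is the only plane above $(a,a,a+d)$, then $a$ is an atom, $a+d$ has only one splitting, and either $d$ is an atom or $d=2a$.
\end{lemma}

\begin{proof}
The arrows of $(a,a,a,d)$ are $(a,a,a+d)$ and, if $d=2a$, also $(2a,2a,a)$. The repeated part is the smaller one in the first and the larger one in the second. In either case the arrow determines $a$ and $d$.

For the second claim, a splitting $a=u+v$ would give a different plane $(u,v,a,a+d)$ above the arrow, and so would a second splitting of $a+d$. A splitting $d=u+v$ gives splittings $(a+u)+v$ and $(a+v)+u$ of $a+d$, which forces $u=v=a$.
\end{proof}

\begin{proposition}\label{prop:orient}
The poset $X$ determines the orientations of all planes, up to a product of switches and reflections. Precisely, for each isomorphism $\varphi\colon X\to\Pi(F)^*$ there is a unique such product $\tau$ for which $\varphi\circ\tau$ preserves all orientations. If $\varphi$ extends to an isomorphism $\Pi(E)\to\Pi(F)$, then $\tau$ involves no reflections.
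\end{proposition}

\begin{proof}
By Proposition~\ref{prop:rigid}, the types and the orientations of rigid planes are known. For each other plane $t$ we give rules, in terms of $X$, that recover its orientation. They leave one binary choice for each switch or reflection, with the two options exchanged by that automorphism.

\emph{Type 8.} Let $t=(a,a,2a,3a)$. The arrows $(a,a,5a)$ and $(2a,2a,3a)$ are long, and $(3a,3a,a)$ is not. So $C$ is the common point of the two long arrows, and it remains to tell $A$ from $D$. From tail to head, the arrows form the cycle $A\to C\to D\to A$. If one of them lies below a rigid plane, its tail is known and we are done.

Otherwise, each splitting $5a=u+v$ gives a plane $(a,a,u,v)$ that is thin or of type 8. Such a plane has only one repeated element, so $\{u,v\}$ is $\{a,4a\}$ or $\{2a,3a\}$. Thus every element below $5a$ is a multiple of $a$, and all lines through $C=[2a]$ or $D=[3a]$ lie below $t$. So if a point of $t$ is on a line not below $t$, that point is $A$. If there is no such point, then $t$ is isolated, and its reflection exchanges the two options.

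\emph{Types 11 and 13.} Let $t=(a,a,a,d)$ with $d\neq2a$, and put $k=(a,a,a+d)$ and $m=(a,d,2a)$. We must tell the tail $A$ of $k$ from its head $P$. Any other plane above $k$ is rigid or of type 8 by Lemma~\ref{lem:thin}, and its orientation settles the matter. So assume $t$ is the only plane above $k$. Then $a,d$ are atoms and $a+d$ has only one splitting. Consider the following property of a point:
\begin{itemize}
\item[$(*)$] it is an edge point of a rigid plane, or it lies on two long arrows.
\end{itemize}
The point $A$ fails $(*)$, because it is outer and is the tail of only one line.

Suppose a line through $P$ is not below $t$. We claim that $P$ satisfies $(*)$. The line comes from a splitting $2a=u+v$ with $u,v\neq a$. In particular $d\neq a$, so $m$ is ordinary. The plane $s=(u,v,a,d)$ lies above $m$ and has $P$ as an edge point. It is not of type 12 or 13, as these have no ordinary lines. If it were of type 8, then $m=(e,2e,4e)$ for some $e$. The atom $a$ would equal $e$, and $s$ would be a second plane above $k$. If $s$ has type 11, then $u=v=d$, and $P$ lies on the two long arrows $k$ and $(d,d,a+d)$. In all other cases $s$ is rigid. This proves the claim.

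The rule is now as follows. If a point of $k$ satisfies $(*)$, it is $P$. If neither does, but one of them is on a line not below $t$, that one is $A$. In the remaining case, the lines through either point are exactly $k$ and $m$. Then $2a$ has only one splitting, so $t$ is also the only plane above $m$. Hence interchanging $A$ and $P$ is a switch.

\emph{Type 12.} Let $t=(a,a,a,2a)$, with lines $k=(a,a,3a)$ and $m=(a,2a,2a)$. Neither lies below a plane $(e,e,2e,3e)$, since that would give $a=ie$ and $5ie=7e$ for an integer $i$. So by Lemma~\ref{lem:thin}, every other plane above $k$ or $m$ is rigid. In particular, all oppositions between $k$ or $m$ and a third line are known.

The lines $k,m$ are opposite at $D$ but not at $A$, and each of these points has two distinct parts. So a third line through $D$ is opposite there to exactly one of $k,m$, while a third line through $A$ is opposite there to both or neither. This tells $A$ from $D$ unless neither lies on a third line. In that case $a,\dots,4a$ split only into multiples of $a$, so $t$ is the only plane above $A$ or $D$, and interchanging $A$ and $D$ is a switch.

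With the points named, it remains to tell $k$ from $m$. If either lies below another plane, its tail is known. Otherwise interchanging $k$ and $m$ is a switch.

\smallskip
Since $\varphi$ respects all these rules, correcting it at each binary choice gives $\tau$. For uniqueness, note that a nontrivial product changes some orientation. If it interchanges the points of a plane of type 12, it moves the point of the displayed opposition. In all other cases it sends the tail of some arrow to the head of its image.

Finally, among the partitions of 7, the partition $(1,1,1,4)$ has two upper covers and $(1,2,2,2)$ has one. So $\Pi(E)$ settles the choice at each isolated plane, which proves the last claim.
\end{proof}

For proper $E$ we can now define $\Dir(X)$ from the order alone. Orient the planes by the rules above, making the free choices in any way. Every arrow lies below a plane, so this specifies all tails and oppositions. Let $\Dir(X)$ consist of $0$, $1$ and the directions of Definition~\ref{def:dir}, with the triples that sum to one as its lines.

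\begin{proof}[Proof of Theorem~\ref{thm:one}]
(1) By Proposition~\ref{prop:orient}, the chosen tails and oppositions are the image of the true ones under an automorphism of $X$. So $\Dir(X)\simeq E$ by Lemmas~\ref{lem:dir} and~\ref{lem:present}. Properness says that no point or arrow is maximal in $X$, so it passes to any $F$ with $\Pi(F)^*\simeq X$.

(2) Given $\varphi\colon\Pi(E)\to\Pi(F)$, take $\tau$ from Proposition~\ref{prop:orient}. By Proposition~\ref{prop:lift} there is a unique $f$ such that $\varphi\circ\tau$ agrees with $\Pi(f)$ on points and lines. By Lemma~\ref{lem:covers} they agree everywhere, so $\varphi=\Pi(f)\circ\tau$. Since every $\Pi(f)$ preserves orientations, $\tau$ is unique.

(3) If there is a switch at $(a,a,a,d)$, this is the only plane above $(a,a,a+d)$. By Lemma~\ref{lem:thin}, either it is maximal or $(a,a,a,a,a)$ is a maximal partition.
\end{proof}

\begin{remark}
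For proper $E$ it follows that $\Aut\Pi(E)\simeq\mathbb Z_2^S\rtimes\Aut E$, where $S$ is the set of switches. All three forms in Theorem~\ref{thm:one}(3) are needed. Put $I_n=\{0,\frac1n,\dots,1\}$. Each of $I_3\times I_1$, $I_4$ and $I_5$ has a single maximal partition and a single plane, of type 11, 13 and 12 respectively. They have one, one and two switches.
\end{remark}

For von Neumann algebras, isomorphisms of the poset of abelian subalgebras correspond to Jordan isomorphisms once low-dimensional cases such as type $\mathrm I_2$ summands are excluded~\cite{DH}. With unsharp measurements the analogous statement holds for every unital C*-algebra.

\begin{corollary}
Let $E,F$ be the unit intervals of nonzero unital C*-algebras $M,N$. Every isomorphism $\Pi(E)\to\Pi(F)$ is induced by a unique Jordan $*$-isomorphism $M\to N$.
\end{corollary}

\begin{proof}
There are no atoms and hence no maximal partitions, so Theorem~\ref{thm:one} gives a unique $f\colon E\to F$. Being additive and monotone, $f$ commutes with scalars in $[0,1]$, and so extends uniquely to a unital linear order isomorphism $M\to N$. Such a map is a Jordan $*$-isomorphism by Kadison's theorem~\cite{Kadison}.
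\end{proof}

\section{Effect algebras with the same poset}\label{sec:twists}

We now drop properness, using Lemma~\ref{lem:present} to modify an effect algebra through its lines.

\begin{definition}\label{def:twist}
To \emph{reverse} an arrow $(a,a,b)$ is to replace it by the triple $(a,b,b)$. A set of maximal arrows is \emph{admissible} if, after its members are reversed in the set of all lines, no element is repeated in two different triples. A \emph{twist} of $E$ is obtained in two steps:
\begin{enumerate}
\item reverse an admissible set of maximal arrows;
\item at any set of maximal points, replace a pair $a\neq a'$ by a single self-complementary element, or conversely.
\end{enumerate}
\end{definition}

\begin{lemma}\label{lem:twist}
A twist $E_1$ of $E$ is an effect algebra, and the evident bijection $\Pi(E)\to\Pi(E_1)$ is an isomorphism that preserves opposition.
\end{lemma}

\begin{proof}
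The parts of a maximal point occur in no line, so the second step is harmless. Consider the first. Condition (1) of Lemma~\ref{lem:present} is unaffected for pairs of distinct elements. For pairs $(b,b)$ it follows from admissibility and the fact that, in a maximal arrow $(a,a,b)$, the atom $b$ differs from $b'=2a$.

Call a triple \emph{linked} if the complement of one of its parts occurs in some triple. The linked lines of $E$ are the non-maximal ones. Reversal does not change which elements occur in a triple, so it changes neither the linked triples nor opposition. All four triples in condition (2) are linked, so that condition persists.

A multiset $(x_1,\dots,x_n)$ with $n\geq4$ is a partition iff there are elements $s_1=x_1,\ s_2,\dots,\ s_{n-1}=x_n'$ such that $(s_{i-1},x_i,s_i')$ is a line for $2\le i<n$. These lines are linked. So $E$ and $E_1$ have the same partitions with at least four parts, with the same merges. A reversed arrow remains maximal and keeps its two points.
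\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:two}]
Clearly (1) implies (2), and (3) implies (1) by Lemma~\ref{lem:twist}.

Assume (2). By Proposition~\ref{prop:orient} there is an isomorphism $\varphi\colon\Pi(E)^*\to\Pi(F)^*$ preserving all orientations. It therefore respects opposition and the tails of non-maximal arrows. The arrows whose tails it does not preserve form an admissible set, since each point of $\Pi(F)$ is the tail of at most one line. Reverse them, and adjust each maximal point to have as many distinct parts as its image. For the resulting twist $E_1$, the map $\Pi(E_1)^\dagger\to\Pi(F)^\dagger$ given by $\varphi$ satisfies the hypotheses of Proposition~\ref{prop:lift}. So $E_1\simeq F$.
\end{proof}

\begin{example}
On $\{0,a,b,c,a',b',c',1\}$, take first the lines $(a,a,b)$, $(c,c,b)$ and then the lines $(a,a,b)$, $(b,b,c)$. The two effect algebras are twists of each other and have no maximal points. They are not isomorphic, since the arrows have a common head only in the first. So maximal arrows must be excluded in Theorem~\ref{thm:one}.
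\end{example}

An effect algebra has the \emph{Riesz decomposition property} if any two decompositions of an element have a common refinement. All MV-algebras have it, so the following extends Lobski's theorem.

\begin{corollary}
Let $E$ have the Riesz decomposition property and more than $4$ elements. Then $\Pi(E)^*\simeq\Pi(F)^*$ implies $E\simeq F$ for every effect algebra $F$.
\end{corollary}

\begin{proof}
The poset $\Pi(E)$ is directed, so a maximal element is its top. The top cannot be a point, as then $|E|\le4$. If it is an arrow $(a,a,b)$, then reversing it amounts to interchanging the names $a$ and $b$. So every twist of $E$ is isomorphic to $E$.
\end{proof}

\begin{example}
Height 2 does not suffice in Theorems~\ref{thm:one} and~\ref{thm:two}. For irrational $\theta$, let $E_\theta=(\mathbb Z+\mathbb Z\theta)\cap[0,1]$. It has no atoms, and its elements other than $0,1$ are the fractional parts of $n\theta$ for $n\neq0$. Its points correspond to nonzero integers up to sign. Its lines correspond to multisets of three nonzero integers with sum $0$, up to a common sign. So $\Pi(E_\theta)^\dagger$ does not depend on $\theta$.

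An isomorphism $E_\theta\to E_\eta$ preserves $N(a,b)=\max\{k\mid ka\le b\}$ for $a\neq0$. Since $N(a,b)/N(a,1)\to b$ as $N(a,1)\to\infty$, it is the identity. Hence $E_{\sqrt2}\not\simeq E_{\sqrt3}$.
\end{example}

\section{Points and lines of orthoalgebras}\label{sec:ortho}

In an orthoalgebra, the partitions are the sets of atoms of the finite Boolean subalgebras, and the maximal partitions give the finite blocks. All lines are ordinary and all planes have type 1. Two points lie on at most one line~\cite[Proposition~6.6]{HHLN}. Two edge points of a plane are never collinear, since a part of one and a part of the other always have a nonzero lower bound.

It follows that any two lines of a plane \emph{generate} it: repeatedly adding the third point of a line produces exactly its seven points. Moreover, two lines are opposite if and only if they generate a plane in which their common point has degree 2.

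Let $E$ and $F$ be orthoalgebras whose points and lines are identified by an isomorphism $\Pi(E)^\dagger\simeq\Pi(F)^\dagger$. Call a plane of either algebra \emph{shared} if its points also form a plane of the other. A shared plane has the same edge points in both.

\begin{lemma}\label{lem:shared}
The following hold, also with $E$ and $F$ interchanged.
\begin{enumerate}
\item Two lines of a plane $t$ of $E$ are opposite in $F$ if and only if they are opposite in $E$ and $t$ is shared.
\item Of the planes below a given partition of $E$, either all are shared or none is.
\item If two planes of $E$ arise by splitting different parts of one line, then both are shared or neither is.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (1) follows from the description of opposition above.

For (2), first consider a partition $(a,b,c,d,e)$. The lines $m=(a+b,c,d+e)$ and $n=(a+b,d,c+e)$ lie in a plane of $E$ and are not opposite in $E$. By (1) they are not opposite in $F$. So in $F$ the line $(a,b,c+d+e)$, which also passes through $[a+b]$, is opposite to both or to neither. By (1) again, $(a,b,c,d+e)$ is shared iff $(a,b,d,c+e)$ is. Permuting the parts connects all ten planes. The general case follows by induction, since any two lower covers of a partition with at least six parts lie above a common plane.

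In (3) the two planes have a common refinement, so (2) applies.
\end{proof}

Assume from now on that the blocks of $E$ have at least 32 elements and those of $F$ at least 16. Then no plane of $E$ is maximal. No line is maximal in either algebra, so each line has a point that is inner in $E$ and a point that is inner in $F$. Call a partition of $E$ with five parts \emph{bad} if the planes below it are not shared.

\begin{lemma}\label{lem:bad}
Let $(a,b,c,d,e)$ be bad. Then $[a+b]$ is outer in $F$, while $[a]$ is inner in $F$ and outer in $E$.
\end{lemma}

\begin{proof}
Put $p=[a+b]$, $l=(a,b,c+d+e)$ and $m=(a+b,c,d+e)$. By Lemma~\ref{lem:shared}(1), $l$ and $m$ are not opposite in $F$. Suppose $p$ is inner in $F$. Then some line $n$ through $p$ is opposite in $F$ to both. There are two possibilities for its form in $E$.

If $n=(u,v,c+d+e)$, then $m,n$ are opposite in both algebras, so $(u,v,c,d+e)$ is shared. Applying Lemma~\ref{lem:shared}(3) to $m$ shows that $(a+b,c,d,e)$ is shared, a contradiction.

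If $n=(a+b,u,v)$, then $l,n$ are opposite in both algebras, so $s=(a,b,u,v)$ is shared. Since $s$ is not maximal, one of its parts can be split. A splitting of $a$ or $b$ would give a plane above $l$ that, by Lemma~\ref{lem:shared}(3), is shared like $s$ and not shared like $(a,b,c,d+e)$. So we may assume that $u$ can be split. This gives a plane above $n$ with edge point $[u]$, which is shared by comparison with $s$.

In $F$ this last plane arises from $n$ by splitting the part belonging to $[u]$. The plane of $F$ generated by $m,n$ arises from $n$ by splitting the part belonging to $p$, so it is shared too. But $m,n$ are not opposite in $E$, contrary to Lemma~\ref{lem:shared}(1). Hence $p$ is outer in $F$.

By symmetry $[b+c]$ and $[d+e]$ are outer in $F$. So the third point $[a]$ of the line $(a,b+c,d+e)$ is inner in $F$. A splitting $a=u+v$ would give a bad partition $(u,v,b,c,d+e)$, making $[a]$ outer in $F$. So $a$ is an atom of $E$.
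\end{proof}

\begin{proposition}\label{prop:shared}
Every plane of $E$ and every plane of $F$ is shared.
\end{proposition}

\begin{proof}
Suppose a plane of $E$ is not shared. It lies below a bad partition $(a,b,c,d,e)$. Put $p=[a+b]$ and $l=(a,b,c+d+e)$. A line through $p$ that is not opposite to $l$ in $E$ has the form $(u,v,c+d+e)$. Then $(u,v,c,d,e)$ is bad, so $[u]$ and $[v]$ are outer in $E$ by Lemma~\ref{lem:bad}.

In $F$, write $l=(\alpha,\beta,\gamma)$ with $[\alpha]=[a]$ and $[\gamma]=p$. By Lemma~\ref{lem:bad} there is a splitting $\alpha=\alpha_1+\alpha_2$. The lines $(\alpha_1,\alpha_2+\beta,\gamma)$ and $(\alpha_2,\alpha_1+\beta,\gamma)$ lie with $l$ in a plane of $F$ and are not opposite to $l$ in $F$. By Lemma~\ref{lem:shared}(1) they are not opposite to $l$ in $E$. So $[\alpha_1]$ and $[\alpha_2]$ are outer in $E$, as is $[\alpha]$. Then the line $(\alpha_1,\alpha_2,\alpha')$ has no point that is inner in $E$, a contradiction. Thus all planes of $E$ are shared, and lines opposite in $E$ are opposite in $F$.

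Now let $t$ be a plane of $F$, generated by lines $l,m$ opposite at a point $p$. Choose a point $q$ of $l$ that is inner in $E$, and a line $n$ opposite to $l$ at $q$ in $E$. Then $l,n$ generate a shared plane with edge point $q$. If $q\neq p$, then $t$ is shared by Lemma~\ref{lem:shared}(3). If $q=p$, then $m,n$ are not opposite in $F$, hence not in $E$. So $m$ is opposite to $l$ in $E$, and again $t$ is shared.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:three}]
By Proposition~\ref{prop:shared}, opposition is the same in $E$ and $F$. There are no arrows and no maximal points, so Proposition~\ref{prop:lift} gives the unique isomorphism. The next two examples show that the bounds are sharp.
\end{proof}

\begin{example}\label{ex:flat}
This is the construction of~\cite[Remark~5.20]{HHLN}. Take any system of points and 3-point lines in which two points lie on at most one line and each point lies on a line. Form the set consisting of $0$, $1$, the points $p$, and formal complements $p'$. Condition (2) of Lemma~\ref{lem:present} is vacuous, so we get an orthoalgebra with the given points and lines, all of whose blocks have 8 elements. This applies to the points and lines of any $E$ in Theorem~\ref{thm:three}, so the bound 16 cannot be lowered.
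\end{example}

\begin{example}
Apply Example~\ref{ex:flat} to the Fano plane. This gives an orthoalgebra $G$ with atoms $g_v$ indexed by the nonzero vectors of $V=\mathbb Z_2^3$. The orthoalgebra $H=\{0,1\}\times G$ has atoms $h_0=(1,0)$ and $h_v=(0,g_v)$. Its seven blocks have atoms $\{h_v\mid v\in U\}$, where $U$ ranges over the 2-dimensional subspaces of $V$. Its points are $[h_v]$ for $v\in V$ and $q_w=[h_0+h_w]$ for $w\neq0$, and its lines are
\[
\{[h_u],[h_v],q_{u+v}\}\qquad(u\neq v).
\]
So the translations of $V$ act on $\Pi(H)^\dagger$, fixing each $q_w$ and permuting the points $[h_v]$ transitively.

Form $H_v$ from two copies of $H$ by identifying their elements $0,h_v,h_v',1$, and take the lines of both copies. Since $h_v'$ occurs in no line, the two given lines in Lemma~\ref{lem:present}(2) always come from the same copy. So $H_v$ is an orthoalgebra. Two orthogonal elements lie in a common copy, so $H_v$ has exactly 14 blocks, each with 16 elements.

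Translating both copies shows that $\Pi(H_0)^\dagger\simeq\Pi(H_v)^\dagger$ for all $v$. But $H_0$ has an atom lying in all 14 blocks, while for $v\neq0$ each atom of $H_v$ lies in at most 7. So the bound 32 cannot be lowered.
\end{example}

\section{Concluding remarks}\label{sec:end}

Theorem~\ref{thm:two} settles how much of an effect algebra is retained by its poset of measurements, and Theorem~\ref{thm:three} gives the exact block sizes at which the planes of an orthoalgebra become redundant. The paper~\cite{HHLN} also characterizes the posets that arise from orthoalgebras, and treats morphisms that are not invertible. We have not extended those two results to effect algebras. Table~\ref{tab} lists the local configurations that such an extension would have to allow.

\begin{problem}
Give intrinsic axioms for the posets $\Pi(E)$, and describe the maps between them that are induced by morphisms of effect algebras.
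\end{problem}

\end{document}
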